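# Existence and Location of the Maximum of Tan's Contact for Trapped Lieb-Liniger Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical calculations indicate that Tan's contact of harmonically trapped one-dimensional bosons has a maximum versus temperature. We develop an analytic theory of this maximum within the thermal Bethe ansatz and the local-density approximation. An exact sum rule for the pressure yields the leading thermal correction to the contact at arbitrary coupling. We prove that this correction is positive, so that the maximum exists for every finite repulsion. At weak coupling, we derive its position, height, and shape. The position scales with the exponent 4/9, up to a logarithm, instead of the exponents 2/3 and 1 proposed earlier. The maximum thus lies deep in the quasicondensate regime and does not signal the crossover to the ideal Bose gas.

---

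In a gas with zero-range interactions, Tan's contact $C$ fixes both the $1/k^4$ tail of the momentum distribution and the response of the free energy to the coupling [1]. For one-dimensional (1D) bosons, it is now measured directly in harmonic traps [2].

Yao, Clément, Minguzzi, Vignolo, and Sanchez-Palencia [3] showed that the contact of the trapped gas depends on two parameters, a reduced coupling $\xi_\gamma$ and a reduced temperature $\xi_T$. They found numerically a maximum at some $\xi_T^*$, and derived $\xi_T^*\simeq0.485$ at strong coupling. At weak coupling, they attributed the maximum to the crossover from the quasicondensate to the ideal gas. Matching these two regimes gave $\xi_T^*\sim\xi_\gamma^{-\nu}$ with $\nu=2/3$, or $\nu\simeq1$ for $\xi_\gamma\to0$, while a fit gave $\nu=0.6\pm0.06$. Later studies addressed few particles [4], the homogeneous gas at low temperature [5–7], and the trapped Tonks-Girardeau gas [8]. To our knowledge, none establishes the maximum at general coupling or locates it at weak coupling. The obstacle is the edge of the cloud, where the low-temperature expansion fails at any temperature.

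In this Letter, we control the edge with an exact sum rule. We obtain the $T^2$ term of the contact at any coupling and prove that a maximum always exists. For $\xi_\gamma\to0$, we find

$$
\xi_T^*\simeq\left[\frac{3^{2/3}\,\Lambda}{63\pi\,\zeta(7/2)}\right]^{1/3}\xi_\gamma^{-4/9}\simeq0.21\,\Lambda^{1/3}\xi_\gamma^{-4/9},\tag{1}
$$

where $\Lambda=\frac23\ln(1/\xi_\gamma)+\ln(16\sqrt2\,3^{1/3}\pi)-4$. The sum rule and the existence of the maximum are proved from the Yang-Yang equations. Equation (1) is an asymptotic calculation: we bound the remainder but, as usual, differentiate the expansions term by term.

***Model and scaling form.***— Consider $N$ bosons with the interaction $2c\sum_{j<\ell}\delta(x_j-x_\ell)$ in the potential $V=\omega^2x^2/4$, with $\hbar=2m=k_B=1$. The parameters of Ref. [3] are $\xi_\gamma=c/\sqrt{2N\omega}$ and $\xi_T=\sqrt{T/\pi}/c$. The scaling function is defined by $C=N^{5/2}f(\xi_\gamma,\xi_T)/a_{\rm ho}^3$, with $a_{\rm ho}^2=2/\omega$.

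The pressure of the homogeneous gas is $P=\int L\,dk/2\pi$, where [9]

$$
L=T\ln\left(1+e^{-\epsilon/T}\right),\qquad \epsilon=k^2-\mu-K_c*L,\qquad K_c(k)=\frac{c}{\pi(c^2+k^2)}.\tag{2}
$$

As in Ref. [3], we use the local-density approximation (LDA) throughout. The grand potential is then $\Omega=-2\Pi/\omega$, with

$$
\Pi(\mu,T)=\int_{-\infty}^{\mu}\frac{P(\mu',T)}{\sqrt{\mu-\mu'}}\,d\mu'.\tag{3}
$$

The contact is $C=c^2\partial_c\Omega$, and $\Pi$ is homogeneous of degree four in $(c,\sqrt\mu,\sqrt T)$. Setting $c=1$, we have $T=\pi\xi_T^2$ and

$$
\mathcal N\equiv\partial_\mu\Pi=\frac1{4\xi_\gamma^2},\qquad f=64\,\xi_\gamma^5\,\mathcal I,\qquad \mathcal I=(\mu\partial_\mu+T\partial_T-2)\Pi.\tag{4}
$$

At fixed $\mathcal N$, a small thermal correction $\delta\Pi$ to the ground-state value $\Pi_0(\mu)$ shifts the chemical potential by $-\partial_\mu\delta\Pi/\Pi_0''$. To first order, the contact thus changes by

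$$
\Delta\mathcal I=\left(T\partial_T-2+\frac{\Pi_0'}{\Pi_0''}\,\partial_\mu\right)\delta\Pi.\tag{5}
$$

***Sum rule for the thermal pressure.***— Let $\epsilon_0(k)$ be the dressed energy at $T=0$ and $Q(\mu)$ its positive zero, with $Q=0$ for $\mu\le0$. The sound velocity is $v=d\mu/dQ$. We define $R$ by

$$
\int_{-\infty}^{\mu}\left[P(\mu',T)-P(\mu',0)\right]d\mu'=\frac{\pi T^2}{6}\,Q(\mu)+R(\mu,T).\tag{6}
$$

The first term on the right is the integral of the phonon pressure $\pi T^2/6v$. For all $\mu$ and $T$, we find (Sec. S2)

$$
-\int_0^Q{\rm Li}_2\big(e^{-|\epsilon_0|/T}\big)\,dk\;\le\;\frac{\pi R}{T^2}\;\le\;\int_Q^\infty{\rm Li}_2\big(e^{-\epsilon_0/T}\big)\,dk,\tag{7}
$$

which implies

$$
|R|\le\frac{\pi T^2}{6}\,\min\left(\sqrt T,\ \frac{3T}{Q^{3/2}}+\frac{T^2}{Q^3}\right).\tag{8}
$$

In particular, $R\to0$ for $\mu\to\infty$. At any temperature and coupling, the deviation of the thermal pressure from the phonon pressure therefore integrates to zero over $\mu$.

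In the trap, Eqs. (3) and (6) give the exact decomposition

$$
\delta\Pi=\frac{\pi T^2}{6}\,\tau+\Pi_R,\qquad
\tau=\int_0^Q\frac{dq}{\sqrt{\mu(Q)-\mu(q)}},\qquad
\Pi_R=\int_{-\infty}^{\mu}\frac{\partial_{\mu'}R\;d\mu'}{\sqrt{\mu-\mu'}}.\tag{9}
$$

Here $2\tau/\omega$ is the time that sound takes to cross the cloud at zero temperature.

***Onset of a maximum at every interaction strength.***— At low temperature, Eq. (8) makes $\Pi_R$ negligible (Sec. S3). Equation (5) reduces to $\Delta\mathcal I=(\pi T^2/6)\,d\tau/d\ln\mathcal N$, that is,

$$
f(\xi_\gamma,\xi_T)=f(\xi_\gamma,0)-\frac{16\pi^3}{3}\,\xi_\gamma^6\,\frac{d\tau}{d\xi_\gamma}\,\xi_T^4+O\big(\xi_T^{9/2}\big).\tag{10}
$$

To find the sign of the correction, we write $v=2Q/(1+\alpha)$, where $1+\alpha=d\ln n/d\ln Q$ and $n$ is the ground-state density. In Sec. S1, we prove that

$$
0<\alpha<1\quad\text{and}\quad d\alpha/dQ>0\qquad\text{for all }Q>0.\tag{11}
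$$

Following the classical argument for the period of an anharmonic oscillator [10], we rescale the integral in Eq. (9):

$$
\tau=\int_0^1ds\left[\int_s^1\frac{2t\,dt}{1+\alpha(tQ)}\right]^{-1/2}.\tag{12}
$$

Hence $d\tau/dQ>0$ and $d\tau/d\xi_\gamma<0$. The contact always rises at low temperature.

On the other hand, it satisfies (Sec. S3)

$$
\mathcal I\le\mathcal N\sqrt T\,\sinh(\mathcal N/T),\tag{13}
$$

and so vanishes for $T\to\infty$. Since it is continuous, *the contact attains its absolute maximum at a finite, nonzero temperature for every* $0<\xi_\gamma<\infty$.

As a check, at strong coupling $\alpha\simeq2Q/\pi$, $\tau\simeq\pi/2+4Q/3\pi$, and $Q\simeq1/(\sqrt2\,\xi_\gamma)$. With $f(\infty,0)=256\sqrt2/45\pi^2$, Eq. (10) gives $C/C(0)\simeq1+(5\pi^2/32)(T/N\omega)^2$. This is the Tonks-Girardeau result of Ref. [8].

***Position of the maximum at weak interactions.***— For $\xi_\gamma\ll1$, the Thomas-Fermi values are $\Pi_0\simeq\frac4{15}\mu^{5/2}$, $\mathcal I_0\simeq\frac2{15}\mu^{5/2}$, and $\mu\simeq\frac14 3^{2/3}\xi_\gamma^{-4/3}$. In mean-field theory, $\tau=\pi/\sqrt2$ is independent of the coupling. The initial rise of the contact is therefore due to quantum fluctuations alone. They give (Sec. S4)

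$$
\frac{d\tau}{d\mu}\simeq\frac{\Lambda}{4\pi\mu^{3/2}},\qquad \Lambda=\ln\big(32\pi\sqrt{2\mu}\big)-4.\tag{14}
$$

This small effect competes with $\Pi_R$, for which we find

$$
\partial_\mu\Pi_R\simeq-\frac{2T}{\pi}\int_0^\infty\frac{z^4\ln\big(1-e^{-\mu z^2/T}\big)}{(1+z^2)(1+z^4)}\,dz>0.\tag{15}
$$

For $T\ll\mu$, it reduces to

$$
\Pi_R\simeq-\frac{\zeta(7/2)}{2\sqrt\pi}\,\frac{T^{7/2}}{\mu^{3/2}}.\tag{16}
$$

This term comes from the edge, $|\mu-V|\sim T$. Power counting would suggest a larger edge term, of order $T^{5/2}/\sqrt\mu$, but the sum rule cancels it. Using Eq. (5) with $\Pi_0'/\Pi_0''=2\mu/3$, we obtain

$$
\Delta\mathcal I\simeq\frac{\Lambda\,T^2}{36\sqrt\mu}-\frac{\zeta(7/2)}{4\sqrt\pi}\,\frac{T^{7/2}}{\mu^{3/2}}.\tag{17}
$$

The maximum is at $T^{*3/2}=4\sqrt\pi\,\mu\Lambda/[63\,\zeta(7/2)]$, which is Eq. (1). It satisfies $1\ll T^*\ll\mu$, as the derivation of Eq. (16) requires. Its height and shape are

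$$
\frac{C^*-C(0)}{C(0)}\simeq\frac{40\pi^2}{63}\,\Lambda\,(\xi_\gamma\xi_T^*)^4\simeq0.012\,\Lambda^{7/3}\xi_\gamma^{20/9},\tag{18}
$$

$$
\frac{C(T)-C(0)}{C^*-C(0)}\simeq\frac73\left(\frac T{T^*}\right)^2-\frac43\left(\frac T{T^*}\right)^{7/2}.\tag{19}
$$

No higher maximum occurs at larger temperature. In the range $\mu\lesssim T\ll\mu^{3/2}$, Bogoliubov thermodynamics holds [7], and $\delta\Pi$ is homogeneous of degree two in $(\mu,T)$ at leading order. It drops out of $\mathcal I$, which keeps the form $\mathcal I_0(\mu)$. By Eq. (15), $\mu$ is below its zero-temperature value, so that $C<C(0)$.

This regime ends when $\mu\sim T^{2/3}$ [11]. There, Eq. (15) gives $\mathcal N/T=\frac16\ln T+O(1)$. The bound (13) is then of order $\mathcal NT^{2/3}$, which is small compared with the zero-temperature value, of order $\mathcal N^{5/3}$. The bound decreases with $T$, so it also excludes all higher temperatures.

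***Physical picture and observability.***— The low-temperature entropy is $S=2\pi T\tau/3\omega$. Stronger repulsion shortens the crossing time, hence increases the phonon level spacing and lowers $S$. By the Maxwell relation $\partial_TC=-c^2\partial_cS$ at fixed $N$, heating then raises the contact. At weak coupling, this effect is overtaken as soon as the edge takes up enough atoms to lower the central density. This happens at $T^*/\mu\propto\Lambda^{2/3}\xi_\gamma^{4/9}\to0$. At $T\sim\mu$, which corresponds to $\nu=2/3$, the contact is already below its ground-state value.

For $\xi_\gamma=10^{-2}$, Eqs. (1) and (18) give $\xi_T^*\approx2.5$, a local exponent close to $0.5$, and a relative height of about $10^{-5}$. The flatness of the maximum and the slow approach to the limit may explain the larger exponent fitted in Ref. [3], although we have not reanalyzed those data. Experiments require intermediate or strong coupling. Our proof covers the intermediate couplings of Ref. [2], where neither asymptotic limit applies.

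***Conclusion.***— We have proved that the LDA contact of trapped Lieb-Liniger bosons has a maximum versus temperature at every finite repulsion, and we have expressed its initial rise through the sound crossing time. At weak coupling, we have derived the position, height, and shape of the maximum, which revises both its exponent and its interpretation. We have not proved that the maximum is unique at intermediate coupling, nor treated finite-$N$ corrections to the LDA.

---

# Supplemental Material

We prove Eq. (11) in Sec. S1, Eqs. (7) and (8) in Sec. S2, and Eqs. (10) and (13) in Sec. S3. The weak-coupling expansions are derived in Sec. S4. We write $K=K_1$ and $A_cg=g-K_c*g$. The operator $A_c$ is positive, with Fourier symbol $1-e^{-c|y|}$.

## S1. Monotonicity of the reduced sound velocity

### Ground-state relations

For all real $k$, the dressed charge is defined by

$$
\sigma(k;Q)=1+\int_{-Q}^QK(k-q)\,\sigma(q;Q)\,dq.
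$$

Let $Z=\sigma(Q;Q)$ and $M=\int_{-Q}^Q\sigma\,dk=2\pi n$. We use the standard identities [12]

$$
\frac{dM}{dQ}=2Z^2,\qquad v=\frac{d\mu}{dQ}=\frac M{Z^2},\qquad \partial_\mu\epsilon_0=-\sigma.\tag{S1}
$$

They give $2QZ^2=(1+\alpha)M$ and $v=2Q/(1+\alpha)$.

Since $K$ is a Poisson kernel, the semicircle $g=\sqrt{(Q^2-k^2)_+}$ satisfies $1+K*g={\rm Re}\sqrt{Q^2-(k+i)^2}\ge g$. Iterating this inequality yields

$$
\sigma(k;Q)\ge{\rm Re}\sqrt{Q^2-(k+i)^2},\qquad M\ge\pi Q^2/2.\tag{S2}
$$

Let $\phi$ equal $\sigma$ on $[-Q,Q]$ and zero outside. On $(0,Q]$, its distributional derivative defines the measure $\eta=-\phi'=-\sigma'(k)\,dk+Z\delta_Q$. Differentiating the equation for $\sigma$ gives

$$
-\sigma'(k)=\int\left[K(k-q)-K(k+q)\right]\eta(dq).
$$

The bracket is positive for $k,q>0$, a property also used in Refs. [9,14]. By iteration, $\eta$ is a positive measure. Inserting $\phi=\int 1_{[-q,q]}\,\eta(dq)$ into $(A_1\phi)(0)=1$, we also find

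$$
\int\chi\,d\eta=1,\qquad \chi(q)=\frac2\pi\,{\rm arccot}\,q.\tag{S3}
$$

### Variational bound

We keep $Q$ and $\phi$ fixed, and set $E(c)=\langle\phi,A_c\phi\rangle$, so that $E(1)=M$. The true solution $\phi_c$ at coupling $c$ satisfies $A_c\phi_c=1$ on $[-Q,Q]$ and has the integral $cM(Q/c)$. The Cauchy-Schwarz inequality gives

$$
M^2=\langle\phi,A_c\phi_c\rangle^2\le E(c)\,cM(Q/c),
$$

with equality at $c=1$. We differentiate the logarithm of the right-hand side twice with respect to $\ln c$ at this minimum. It yields

$$
E'(1)=\alpha M,\qquad Q\frac{d\alpha}{dQ}\ge\frac{J(1)}M-\alpha\beta,\tag{S4}
$$

where $\beta=1-\alpha$ and

$$
J(c)=-E''(c)=\langle\phi',K_c*\phi'\rangle=2\iint\left[K_c(d)-K_c(s)\right]\eta(dk)\,\eta(dq)>0,
$$

with $d=|k-q|$ and $s=k+q$. In Fourier space, dominated convergence shows that $E$ and $cE'$ vanish for $c\to0$, and that $E'$ vanishes for $c\to\infty$. Hence

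$$
\alpha M=\int_1^\infty J\,dc,\qquad \beta M=\int_0^1cJ\,dc,\tag{S5}
$$

which proves $0<\alpha<1$. Keeping only the atom $Z\delta_Q$ in $J$, we also get

$$
\frac{J(1)}M\ge(1+\alpha)\,b,\qquad b=\frac{4Q}{\pi(1+4Q^2)}.\tag{S6}
$$

### Sign of the bound

It remains to show that $J(1)>\alpha\beta M$. We distinguish three ranges.

(i) Let $Q\le1/4$, so that $d\le s\le1/2$. For $c\ge1$, the logarithm of

$$
c^2\left[K_c(d)-K_c(s)\right]=\frac{c^3(s^2-d^2)}{\pi(c^2+d^2)(c^2+s^2)}
$$

has a derivative with respect to $\ln c$ of at most $3-16/5<0$. Thus $J(c)\le J(1)/c^2$, and Eq. (S5) gives $J(1)\ge\alpha M>\alpha\beta M$.

(ii) Let $1/4\le Q\le1$. Then $b\ge4/(5\pi)>1/4\ge\alpha\beta$, and Eq. (S6) suffices.

(iii) Let $Q\ge1$, and suppose that $J(1)\le\alpha\beta M$. Equation (S6) gives $\beta\ge(1+1/\alpha)b\ge(2+\beta)b$, so that

$$
\beta\ge\frac{8Q}{4\pi Q^2+\pi-4Q}>\frac2{\pi Q}.
$$

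With Eq. (S2), it follows that $\beta^2M>2/\pi$.

On the other hand, $c^2K\le cK_c\le K$ for $c\le1$. Our supposition and Eq. (S5) then give

$$
\beta^2M=\beta M-\alpha\beta M\le\int_0^1cJ\,dc-J(1)\le\frac43\iint K(s)\,\eta(dk)\,\eta(dq).\tag{S7}
$$

We now show that $\frac43K(s)\le\frac2\pi\chi(k)\chi(q)$. The function $\varphi={\rm arccot}\,k$ obeys $-\varphi'=\sin^2\varphi\le\min(\varphi,\varphi^2)$. Hence $\chi(k)\ge e^{-k}$ and $\chi(k)\ge(1+\pi k/2)^{-1}$, and

$$
(1+s^2)\,\chi(k)\chi(q)\ge
\begin{cases}
(1+s^2)\,e^{-s}\ge5e^{-2}, & s\le2,\\[2pt]
(1+s^2)(1+\pi s/4)^{-2}\ge5(1+\pi/2)^{-2}, & s\ge2.
\end{cases}
$$

Both constants exceed $2/3$, which is the required inequality. Equations (S3) and (S7) now give $\beta^2M\le2/\pi$, a contradiction. This completes the proof of Eq. (11).

## S2. Derivation of the sum rule

We use a dilogarithmic action for the thermal Bethe ansatz, of the kind known from Ref. [13]. For $L\ge0$, let

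$$
\mathcal Y_T[L]=\int\left[(\mu-k^2)L+\Psi(L)\right]dk-\tfrac12\langle L,A_1L\rangle,\qquad
\Psi(L)=T^2\left[\frac{\pi^2}6-{\rm Li}_2\big(e^{-L/T}\big)\right].
$$

The derivative $\Psi'(L)=-T\ln(1-e^{-L/T})$ is decreasing and is its own inverse. Therefore

$$
\max_{w\ge0}\left[\Psi(w)-uw\right]=\int_u^\infty\Psi'=T^2\,{\rm Li}_2\big(e^{-u/T}\big),\qquad u>0.\tag{S8}
$$

The functional $\mathcal Y_T$ is concave. Since $\epsilon=\Psi'(L)-L$, its stationarity condition is Eq. (2). The derivative of its maximum with respect to $\mu$ is $\int L\,dk=2\pi P$, and by Eq. (S8) the maximum vanishes for $\mu\to-\infty$. Thus

$$
\max\mathcal Y_T=2\pi\int_{-\infty}^\mu P\,d\mu'.
$$

The same holds at $T=0$, with $\Psi=0$ and the maximizer $L_0=(-\epsilon_0)_+$. The latter satisfies $A_1L_0=\mu-k^2+(\epsilon_0)_+$. Writing $L=L_0+w$, we obtain

$$
2\pi R+\frac{\pi^2T^2}3Q=\max_{w\ge-L_0}\left\{\int\left[\Psi(L_0+w)-(\epsilon_0)_+w\right]dk-\tfrac12\langle w,A_1w\rangle\right\}.\tag{S9}
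$$

The choice $w=0$ gives the lower bound in Eq. (7). For the upper bound, we drop the quadratic form, use $\Psi\le\pi^2T^2/6$ for $|k|<Q$, and use Eq. (S8) for $|k|>Q$.

To derive Eq. (8), we need lower bounds on $|\epsilon_0|$. Let $k>0$ and $t=|k-Q|$. The equation

$$
\epsilon_0'(k)=2k+\int_0^Q\left[K(k-q)-K(k+q)\right]\epsilon_0'(q)\,dq
$$

gives $\epsilon_0'\ge2k$, hence $|\epsilon_0|\ge t^2$. For $Q>0$, Eq. (S1) also gives

$$
\epsilon_0(k)=\int_Q^kv(q)\,\sigma(k;q)\,dq,\qquad v(q)\ge q.
$$

For $k\le q$, we have $\sigma(k;q)\ge Z(q)\ge\sqrt{\pi q}/2$. For $k\ge q$, the quantity $Y={\rm Re}\sqrt{q^2-(k+i)^2}$ satisfies $Y^2(Y^2+k^2-q^2)\ge k^2$. By Eq. (S2),

$$
\sigma^2\ge Y^2\ge\frac{k^2}{k+k^2-q^2}\ge\frac{k}{1+2(k-q)}.
$$

Integrating over $q$ yields

$$
|\epsilon_0|\ge\tfrac13Q^{3/2}\,t\quad(k<Q),\qquad
\epsilon_0\ge Q^{3/2}\left(\sqrt{1+2t}-1\right)\quad(k>Q).
$$

Inserting these bounds and ${\rm Li}_2(x)\le\pi^2x/6$ into Eq. (7) gives Eq. (8).

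## S3. Contact in the low- and high-temperature limits

### Low temperature

At fixed $\mu>0$, the solution of Eq. (2) has an asymptotic expansion in powers of $T^2$ [14]. We need it locally uniformly in $\mu$, together with its $\mu$ derivative. To this end, we write

$$
L=\int\frac{(Ty-\epsilon)_+}{4\cosh^2(y/2)}\,dy.
$$

For small $|Ty|$ and $\epsilon$ close to $\epsilon_0$, the function $\epsilon-Ty$ has two simple zeros. Hence $K*(Ty-\epsilon)_+$ depends smoothly on $\epsilon$ and $Ty$. The other values of $y$, separated by a smooth cutoff, give an exponentially small term, with all its derivatives.

Equation (2) is therefore smooth and even in $T$ near $T=0$. Its linearization there, $1-K$ on $[-Q,Q]$, is invertible. By the implicit function theorem, $P$ is smooth in $(\mu,T)$ and even in $T$. Since $R=O(T^{5/2})$, it follows that $\partial_\mu R$ and $\partial_\mu^2R$ are $O(T^4)$ on compact subsets of $\mu>0$.

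Let $\mu$ be close to its zero-temperature value $\mu_0$. We split $\Pi_R$ with a smooth function $h(\mu')$, equal to one below $\mu_0/3$ and to zero above $2\mu_0/3$. The part weighted by $1-h$ is $O(T^4)$, as is its $\mu$ derivative. After integration by parts, the other part reads

$$
-\int R(\mu',T)\,\frac{\partial}{\partial\mu'}\left[\frac{h(\mu')}{\sqrt{\mu-\mu'}}\right]d\mu'.\tag{S10}
$$

The kernel and its $\mu$ derivative are integrable. By Eq. (8), $\Pi_R$ and $\partial_\mu\Pi_R$ are thus $O(T^{5/2})$.

Finally, $\Pi$ is convex in $T$, as is the pressure. Its derivative is then bracketed by the finite differences of step $\pm T^{5/4}$, which gives $T\partial_T\Pi_R=O(T^{9/4})$. Equation (10) follows from Eqs. (4) and (5).

### High temperature

The LDA free energy $F$ at fixed $N$ is a minimum over density profiles of functions concave in $c$, so it is concave in $c$. Using the ideal Bose gas as a trial state, we find

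$$
C=c^2\partial_cF\le c\left[F(c)-F(0)\right]\le2c^2\int n_{\rm id}^2\,dx\le2c^2N\,n_{\rm id}(0).
$$

Here $n_{\rm id}(0)=\sqrt{T/4\pi}\;{\rm Li}_{1/2}(z)$, with $z=1-e^{-N\omega/T}$. Comparing Taylor coefficients gives ${\rm Li}_{1/2}(z)\le\sqrt\pi\,z/\sqrt{1-z}$, so that $n_{\rm id}(0)\le\sqrt T\sinh(N\omega/2T)$. With $c=1$, $\mathcal N=N\omega/2$, and $\mathcal I=\omega C/4$, this is Eq. (13).

## S4. Contact in the weak-interaction limit

### Sound crossing time

We use Kirchhoff's formula [15] and the Bogoliubov chemical potential [16],

$$
n=\frac{Q^2}4+\frac Q{4\pi}\left[\ln(16\pi Q)-1\right]+o(Q),\qquad \mu=2n-\frac2\pi\sqrt n+O(1).
$$

Eliminating $n$ gives

$$
Q=\sqrt{2\mu}-\frac{1}{2\pi}\left[\ln\big(16\pi\sqrt{2\mu}\big)-3\right]+o(1).
$$

The crossing time may be written $\tau=\partial_\mu\int_0^\mu Q(\mu')(\mu-\mu')^{-1/2}d\mu'$. This operation maps $\sqrt\mu$, $1$, and $\ln\mu$ to $\pi/2$, $\mu^{-1/2}$, and $\mu^{-1/2}\ln4\mu$, respectively. Hence

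$$
\tau\simeq\frac\pi{\sqrt2}-\frac{\ln(32\pi\sqrt{2\mu})-3}{2\pi\sqrt\mu},
$$

whose derivative is Eq. (14).

### Leading form of the remainder

We restore $c$ and let $c\to0$ at fixed $\mu$ and $T$. For $\mu>0$, $Q$ tends to $\sqrt{2\mu}$ and $L_0$ diverges inside the Fermi sea. Outside, $\epsilon_0$ tends to the Bogoliubov energy $\epsilon_B=|k|\sqrt{k^2-2\mu}$ [16]. For $\mu\le0$, $\epsilon_0=\epsilon_B=k^2-\mu$.

In Eq. (S9), we take $w=\Psi'(\epsilon_B)$ outside the sea and $w=0$ inside. This function is square integrable, so $\langle w,A_cw\rangle\to0$. The upper bound in Eq. (7) is therefore attained in the limit, for every $\mu$ including $\mu=0$:

$$
R\to\frac1\pi\int_0^\infty\left[k_u(\mu)-k_0(\mu)\right]\Psi'(u)\,du.\tag{S11}
$$

Here $k_u^2=(\mu+u)_+$ for $\mu\le0$, and $k_u^2=\mu+\sqrt{\mu^2+u^2}$ for $\mu\ge0$.

To compute $\Pi_R$, we use $k=k_u(\mu')$ as the integration variable. With $z^2=u/\mu$,

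$$
\begin{aligned}
\int_{-\infty}^\mu\frac{\partial_{\mu'}k_u\;d\mu'}{\sqrt{\mu-\mu'}}
&=\int_0^{\sqrt u}\frac{dk}{\sqrt{\mu+u-k^2}}+\int_{\sqrt u}^{k_u(\mu)}\frac{\sqrt2\,k\,dk}{\sqrt{u^2+2\mu k^2-k^4}}\\
&=\arctan z+\frac1{\sqrt2}\arccos\frac{z^2-1}{\sqrt{1+z^4}}.
\end{aligned}
$$

The $z$ derivative of this expression is $-2z^2/[(1+z^2)(1+z^4)]$, which yields Eq. (15). For $T\ll\mu$, the denominator may be set to one, and Eq. (16) follows. For $T\gg\mu$, Eq. (15) reduces to $\frac T2\ln(T/\mu)+O(T)$.

### Validity near the maximum

Since $T^*/\mu\to0$, we must check that Eq. (16) remains valid when this ratio vanishes with the coupling. We return to $c=1$, take $1\ll T\ll\mu$, and fix a large number $\lambda$. The cloud divides into three regions.

(i) For $\mu'<\lambda T$, the limit (S11) applies, with exponential decay at negative $\mu'$ by Eq. (7). In Eq. (S10), this region gives $-\frac12\mu^{-3/2}\int R\,d\mu'$. For $\lambda\to\infty$, each sign of $\mu'$ contributes $\pi^{-1}T^2\int_0^\infty\sqrt u\,{\rm Li}_2(e^{-u/T})\,du$ to the integral. The total is $\zeta(7/2)T^{7/2}/\sqrt\pi$, which reproduces Eq. (16).

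(ii) For $\mu'>\lambda T$, we use Eq. (8) with $Q\ge\sqrt{\mu'}$. The contribution to Eq. (S10) is $O(\lambda^{-1/2}T^{7/2}\mu^{-3/2}+T^3\mu^{-5/4})$.

(iii) The central part, weighted by $1-h$, is of order $R/\sqrt\mu=O(T^3\mu^{-5/4}+T^4\mu^{-2})$. Here, and when applying Eq. (5), we treat $\mu\partial_\mu$ and $T\partial_T$ as preserving orders of magnitude. This is the term-by-term differentiation mentioned in the main text, for which we give no separate bound. It agrees with the known bulk expansion, $\partial_\mu R\propto T^4/\mu^{5/2}$ [5,6].

The term $T^4\mu^{-2}$ is small compared with Eq. (16), and

$$
T^3\mu^{-5/4}=\mu^{-1/12}\left(T^2\mu^{-1/2}\right)^{1/3}\left(T^{7/2}\mu^{-3/2}\right)^{2/3}.
$$

All errors are thus small compared with the larger of the two terms in Eq. (17). For $T\lesssim1$, the same estimates, with the first bound of Eq. (8) at the edge, make the whole of $\Pi_R$ negligible compared with the first term of Eq. (17).
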